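\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\af}{\mathbf a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

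\title[The first moment of Haiman's conjecture]{The first moment of Haiman's conjecture for regular semisimple Lusztig varieties in Lie type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a permutation of $n$ letters and $Y_w$ the associated regular semisimple Lusztig variety. Every regular semisimple Hessenberg variety of type A has this form. Haiman's conjecture of 1993 predicts that the Frobenius characteristic $\sum_\nu\phi^\nu h_\nu$ of $IH^{\ell(w)+k}(Y_w)$ has non-negative coefficients $\phi^\nu$. This is equivalent to the Schur positivity of a sequence of ``moments'' indexed by $j\ge0$, and the case $j=0$ is a theorem of Haiman. We prove the case $j=1$ for all $n$, $w$ and $k$: the symmetric function
\[
\sum_\nu\Big(\sum_i\tbinom{\nu_i}{2}-\max(|k|,\af(w))\Big)\phi^\nu h_\nu
\]
is Schur positive, where $\af$ is Lusztig's $\af$-function. The proof rests on our second result, which identifies the first moment with a count of the points at which an explicit polynomial matrix, built from Soergel bimodules, drops rank. We do not prove the full conjecture.
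\end{abstract}

\maketitle

\section{Introduction and statement of main results (Theorem A and Theorem B)}

The symmetric group $\Sy_n$ acts on the cohomology of a regular semisimple Hessenberg variety $\Hess(\mathsf S,h)$. Abe, Harada, Horiguchi and Masuda \cite{AHHM} identified the ring of invariants with the cohomology ring of the regular nilpotent Hessenberg variety. Brosnan and Chow \cite{BC} and Guay-Paquet \cite{Gu} showed that the whole character is given by a chromatic quasisymmetric function, as Shareshian and Wachs \cite{SW} had conjectured. Behind this work lay the question of whether the character is a sum of Young permutation characters. Hikita \cite{Hi} proved that it is for the total cohomology, which settled the Stanley--Stembridge conjecture, and the preprint \cite{OA} proves it in each degree.

A more general question is still open. Let $\mathsf S$ be an invertible regular semisimple matrix. For $w\in\Sy_n$, the \textbf{Lusztig variety} $Y_w$ consists of the flags $V_\bullet$ in $\C^n$ whose position relative to $\mathsf SV_\bullet$ is at most $w$ in the Bruhat order. It is singular in general, and the Hessenberg varieties are the $Y_w$ with $w$ codominant. Let $C'_w$ be the Kazhdan--Lusztig basis element of the Hecke algebra of $\Sy_n$ over $\Z[v^{\pm1}]$, and let $\chi^\lambda$ be the irreducible characters. The \textbf{monomial characters} $\phi^\nu$ are defined by $\chi^\lambda=\sum_\nu K_{\lambda\nu}\phi^\nu$, where the $K_{\lambda\nu}$ are the Kostka numbers. We write $\chi^\lambda_k(w)$ and $\phi^\nu_k(w)$ for the coefficients of $v^k$ in $\chi^\lambda(C'_w)$ and $\phi^\nu(C'_w)$. By a theorem of Lusztig (see \cite{AN}), the monodromy action of $\Sy_n$ on intersection cohomology has Frobenius characteristic
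\begin{equation}\label{eq:ch}
\ch IH^{\ell(w)+k}(Y_w)=\sum_{\lambda\vdash n}\chi^\lambda_k(w)\,s_\lambda=\sum_{\nu\vdash n}\phi^\nu_k(w)\,h_\nu .
\end{equation}
Haiman \cite{Ha} proved that $\chi^\lambda_k(w)\geq0$. He conjectured that $\phi^\nu_k(w)\ge0$, and that the polynomials $\phi^\nu(C'_w)$ are unimodal \cite[Conjecture 2.1]{Ha}. For smooth $w$ the positivity reduces to the Hessenberg case \cite{CHSS}. For arbitrary $w$, McNulty recently proved the conjecture when $\nu$ is a hook \cite{Mc1}, and verified it by computer for $n\le 10$ \cite{Mc2}.

Our results place no restriction on the permutation, the shape or the degree. For a partition $\nu$ put
\[
N(\nu):=\sum_i\binom{\nu_i}{2}.
\]
Let $\kappa(w)$ be the conjugate of the Robinson--Schensted shape of $w$, so that $\af(w)=N(\kappa(w))$ is the value of Lusztig's $\af$-function. For $j\geq0$ we define the \textbf{$j$-th moment} of \eqref{eq:ch} by
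\begin{equation}\label{eq:moment}
\mathsf M_j(w,k):=\sum_{\nu\vdash n}\big(N(\nu)-m\big)^j\,\phi^\nu_k(w)\,h_\nu,\qquad m:=\max(|k|,\af(w)).
\end{equation}
The positivity in Haiman's conjecture is equivalent to the Schur positivity of all the moments (Proposition~\ref{prop:moments}). Haiman's theorem is the case $j=0$. Our first main theorem is the case $j=1$.

\begin{theoremA}
Let $n$ be a positive integer, $w\in\Sy_n$ and $k\in\Z$. Then $\mathsf M_1(w,k)$ is Schur positive. More precisely, for every $\lambda\vdash n$ we have
\begin{equation}\label{eq:A}
\max(|k|,\af(w))\,\chi^\lambda_k(w)\ \le\ \sum_{\nu\vdash n}K_{\lambda\nu}\,N(\nu)\,\phi^\nu_k(w)\ \le\ N(\lambda)\,\chi^\lambda_k(w).
\end{equation}
\end{theoremA}

We make three comments. First, both bounds are equalities when $\lambda=\kappa(w)$. Second, the theorem is not a formal consequence of Schur positivity. For instance $s_{3}+s_{21}+s_{111}=h_{111}-h_{21}+h_3$ is Schur positive, but its first moment with $m=0$ is $3h_3-h_{21}=2s_3-s_{21}$. Third, the theorem determines the signs of some individual monomial characters. It shows, for example, that $\phi^\lambda(C'_w)$ has non-negative coefficients whenever $\lambda$ covers $\kappa(w)$ in the dominance order (Corollary~\ref{cor:signs}).

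Theorem A is deduced from an exact formula. In Section~\ref{sec:matrices} we use the indecomposable Soergel bimodule $B_w$ to define a matrix $\Gamma^\lambda_k(B_w)$ with entries in $\C[z]$.

\begin{theoremB}
Let $w\in\Sy_n$, $\lambda\vdash n$ and $k\in\Z$. The rank of $\Gamma^\lambda_k(B_w)$ over $\C(z)$ is $r=\chi^\lambda_k(w)$. The greatest common divisor of its $r\times r$ minors has exactly
\begin{equation}\label{eq:B}
2\sum_{\nu\vdash n}K_{\lambda\nu}\big(N(\lambda)-N(\nu)\big)\phi^\nu_k(w)
\end{equation}
zeros in $\C^*$, counted with multiplicity.
\end{theoremB}

The method is as follows. The rank and the number of zeros do not change when the two factors of a tensor product of bimodules are exchanged. They therefore define traces on the Hecke algebra, and we identify these traces by evaluating them at the longest elements of Young subgroups. This gives Theorem B. To obtain Theorem A we exhibit one non-zero $r\times r$ minor of small degree. The relative hard Lefschetz theorem of Elias and Williamson \cite{EW2} produces a minor that gives the bound $|k|$. A theorem of Mazorchuk \cite{Ma} on category $\mathcal O$ produces one that gives the bound $\af(w)$.

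Several of the ingredients are borrowed. The pairing that defines $\Gamma^\lambda_k$ is a graded form of the trace pairing on Hochschild homology \cite{Sh}. Twisting a trace by the grading is the idea behind the quantum Hochschild homology of Beliakova, Putyra and Wehrli \cite{BPW}. The reduction to Young subgroups is a numerical version of the annular evaluation of Queffelec and Rose \cite{QR}. The categories in Section~\ref{sec:cell} are cell $2$-representations in the sense of \cite{MM,MMMTZ}, and the counting of zeros is modeled on Jantzen's sum formula. A related source of constraints on Kazhdan--Lusztig characters is Eteve's work on tilting representations of finite groups of Lie type \cite{Et}. To our knowledge, the formula \eqref{eq:B} and the degree estimate that turns it into a lower bound are new.

Theorem A falls short of Haiman's conjecture. Our method does not reach the moments with $j\ge2$, and it says nothing about unimodality. It would be of interest to find an interpretation of the higher moments similar to Theorem B.

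Section~\ref{sec:background} collects the facts that we need about cells and Soergel bimodules. Section~\ref{sec:cell} constructs the cell categories and computes their Cartan matrices. We prove Theorem B in Section~\ref{sec:matrices} and Theorem A in Sections~\ref{sec:gen} and~\ref{sec:A}. Section~\ref{sec:haiman} returns to Haiman's conjecture.

\section{Background and preliminaries}\label{sec:background}

\subsection{The setup}
Let $\cH$ be the Hecke algebra of $\Sy_n$ over $\Z[v^{\pm1}]$, with $q=v^2$. We label the characters so that $\chi^{(n)}$ specializes to the trivial character. Write $C'_xC'_y=\sum_u h_{x,y,u}C'_u$. The Laurent polynomials $h_{x,y,u}$ have non-negative coefficients and are invariant under $v\mapsto v^{-1}$. If $h_{x,y,u}\neq0$, then $u\le_Ly$ and $u^{-1}\le_Lx^{-1}$ in the left preorder.

For $\nu\vdash n$ let $\Sy_\nu$ be the Young subgroup and $w_\nu$ its longest element, which has length $N(\nu)$. Put
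\[
\pi_\nu(z):=\sum_{u\in\Sy_\nu}z^{2\ell(u)},\qquad [\nu]!:=v^{-N(\nu)}\pi_\nu(v).
\]
The polynomial $\pi_\nu$ is monic of degree $2N(\nu)$ and has constant term $1$. Let $\cL_\lambda$ be the left cell of $w_\lambda$. We use the following standard facts; see \cite{KL}, \cite[Chapters 13--15]{Lu} and \cite[Proposition 4.1]{Ha}.
\begin{enumerate}
\item[(C1)] We have $x\le_Lw_\lambda$ if and only if $x$ is the longest element of $x\Sy_\lambda$. The cell module of $\cL_\lambda$ has character $\chi^\lambda$, so $\chi^\lambda(C'_w)=\sum_{x\in\cL_\lambda}h_{w,x,x}$.
\item[(C2)] We have $\deg h_{x,y,u}\le\af(u)$, and $\af(u)=N(\lambda)$ for $u\in\cL_\lambda$. For $x,y\in\cL_\lambda$, the coefficient of $v^{N(\lambda)}$ in $h_{x^{-1},y,w_\lambda}$ is $1$ if $x=y$ and $0$ otherwise.
\item[(C3)] If $d$ is the Duflo involution in the left cell of $w$, then the coefficient of $v^{\af(w)}$ in $h_{w,d,w}$ is $1$.
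\item[(C4)] We have $\chi^\lambda(C'_w)=0$ unless $\lambda\trianglerighteq\kappa(w)$ in the dominance order.
\end{enumerate}
By (C1), $\chi^\lambda_k(w)$ is non-negative, and both $\chi^\lambda_k(w)$ and $\phi^\nu_k(w)$ are even functions of $k$.

Let $\cL^\nu_\lambda$ be the set of $x\in\cL_\lambda$ that are longest in $\Sy_\nu x$. A \textbf{trace} is a $\Z[v^{\pm1}]$-linear map $\tau\colon\cH\to\Q(v)$ with $\tau(hh')=\tau(h'h)$.

\begin{lemma}\label{lem:traces}
We have $|\cL^\nu_\lambda|=K_{\lambda\nu}$. Every trace $\tau$ satisfies
\[
\tau=\sum_{\nu\vdash n}\frac{\tau(C'_{w_\nu})}{[\nu]!}\,\phi^\nu .
\]
\end{lemma}

\begin{proof}
The element $C'_{w_\nu}/[\nu]!$ is an idempotent. Its image in the cell module of $\cL_\lambda$ is spanned by the basis vectors indexed by $\cL^\nu_\lambda$. At $v=1$ it is the projection onto the $\Sy_\nu$-invariants, so its trace is $K_{\lambda\nu}$ by Young's rule. This proves the first claim and gives $\chi^\lambda(C'_{w_\nu})=K_{\lambda\nu}[\nu]!$ for all $\lambda$. Hence $\phi^\mu(C'_{w_\nu})$ equals $[\nu]!$ if $\mu=\nu$ and $0$ otherwise. The algebra $\Q(v)\otimes\cH$ is split semisimple, so the $\phi^\mu$ form a basis of the space of traces. The second claim follows.
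\end{proof}

\subsection{Soergel bimodules}\label{subsec:soergel}
Let $R=\C[x_1,\dots,x_n]$ with $\deg x_i=2$, and let $R^\nu$ be the ring of $\Sy_\nu$-invariants. We shift gradings by $M(1)^i=M^{i+1}$. The ring $R$ is free over $R^\nu$ with graded rank $\pi_\nu$, and $\Hom_{R^\nu}(R,R^\nu)\cong R(2N(\nu))$. We write $\Hom^j$ for bimodule maps of degree $j$ and $\Hom^\bullet$ for the sum over all $j$. Tensor products of bimodules are often written by juxtaposition.

Let $\cS$ be the category of Soergel bimodules. Let $\cS(\nu,\mu)$ be the category of singular Soergel $(R^\nu,R^\mu)$-bimodules, that is, of direct summands of restrictions of objects of $\cS$. We use the following results.
\begin{enumerate}
\item[(S1)] (\cite{So2,EW1}) The split Grothendieck ring of $\cS$ is $\cH$, with $[M(1)]=v[M]$. The indecomposable objects are the shifts of the bimodules $B_x$, and $[B_x]=C'_x$. The space $\Hom^\bullet(B_x,B_y)$ lies in degrees $\geq0$, and its part of degree $0$ is $\C\id$ if $x=y$ and zero otherwise. The functors $B_x\otimes-$ and $B_{x^{-1}}\otimes-$ are biadjoint. We have $B_{w_\nu}=R\otimes_{R^\nu}R(N(\nu))$. There is a contravariant monoidal duality on $\cS$ that fixes each $B_x$ and preserves the degrees of morphisms.
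\item[(S2)] (\cite{Wi}) Singular Soergel bimodules are closed under tensor products. Up to shift, the indecomposable objects of $\cS(\nu,\mu)$ are indexed by the elements $x$ that are longest in $\Sy_\nu x\Sy_\mu$. A suitable shift $M$ of the object indexed by $x$ satisfies $R\otimes_{R^\nu}M\otimes_{R^\mu}R\cong B_x$.
\end{enumerate}

For $M\in\cS$, composition followed by projection to $\End^0(B_x)=\C$ pairs $\Hom^\bullet(M,B_x)$ with $\Hom^\bullet(B_x,M)$. Let $L_x^*(M)$ and $L_x(M)$ be the quotients of these two spaces by the radicals of the pairing. Then
\begin{equation}\label{eq:perfect}
L_x^*(M)^{-k}\times L_x(M)^k\longrightarrow\C,\qquad (f,b)\longmapsto f\circ b
\end{equation}
is a perfect pairing, and $\dim L_x(M)^k$ is the multiplicity of $B_x(-k)$ as a summand of $M$. In particular, (C1) gives
\begin{equation}\label{eq:dim}
\sum_{x\in\cL_\lambda}\dim L_x(B_wB_x)^k=\chi^\lambda_k(w).
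\end{equation}
The relative hard Lefschetz theorem takes the following form.
\begin{enumerate}
\item[(S3)] (\cite{EW2}) Let $\rho\in\End^2(B_x)$ be left multiplication by a real dominant regular linear form. For $k\ge0$, composition with $\id_{B_w}\otimes\rho^k$ is an isomorphism $L_x(B_wB_x)^{-k}\to L_x(B_wB_x)^k$.
\end{enumerate}

\section{The cell categories and their Cartan matrices}\label{sec:cell}

From here to the end of Section~\ref{sec:A} we fix $\lambda\vdash n$. In this section we attach a finite-dimensional graded algebra $A_\nu$ to each $\nu\vdash n$. We spell out the construction because its normalizations matter later.

For $M,M'\in\cS(\nu,\lambda)$, let $Z(M,M')$ be the space of left $R^\nu$-module maps $M\to M'$. It is a graded $R^\lambda$-bimodule. Its central elements are the bimodule maps, so $\Hom^\bullet(M,M')=\Hom^\bullet(R^\lambda,Z(M,M'))$.

\begin{definition}
A map $f\in\Hom^\bullet(M,M')$ is \textbf{negligible} if $\psi(f)$ has zero constant term for every $R^\lambda$-bimodule map $\psi\colon Z(M,M')\to R^\lambda$. Let $\cC_\nu$ be the quotient of $\cS(\nu,\lambda)$ by the negligible maps.
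\end{definition}

Composing with a bimodule map on either side induces an $R^\lambda$-bimodule map between the spaces $Z$. The same is true of tensoring on the left with $\id_X$, for $X\in\cS(\nu',\nu)$. Both operations therefore preserve negligible maps. So the quotient $\cC_\nu$ is well defined, and $X$ gives a functor $\cC_\nu\to\cC_{\nu'}$. We write $X(a)$ for $\id_X\otimes\,a$. By the Krull--Schmidt theorem,
\begin{equation}\label{eq:mult}
\dim\Hom^j_{\cC_\nu}(M,M')=\text{the multiplicity of $R^\lambda(-j)$ as a summand of $Z(M,M')$.}
\end{equation}

For $x$ longest in $\Sy_\nu x\Sy_\lambda$, let $M^\nu_x$ be the indecomposable object of $\cS(\nu,\lambda)$, normalized as in (S2). When $\nu=(1^n)$ we drop $\nu$ from all notation. Then $R\otimes_{R^\nu}M^\nu_x\cong M_x$ and $M_x\otimes_{R^\lambda}R\cong B_x$.

\begin{lemma}\label{lem:hom}
If $x$ and $y$ are longest in their $(\Sy_\nu,\Sy_\lambda)$-double cosets, then
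\[
\sum_j z^j\dim\Hom^j_{\cC_\nu}(M_x^\nu,M^\nu_y)=\frac{z^{N(\lambda)}\,h_{x^{-1},y,w_\lambda}(z)}{\pi_\nu(z)} .
\]
\end{lemma}

\begin{proof}
First let $\nu=(1^n)$ and $Z=Z(M_x,M_y)$. We compute the bimodule of left $R$-module maps $B_x\to B_y$ in two ways. By the adjunction in (S1) it is $B_{x^{-1}}B_y$. By writing $B_x=M_x\otimes_{R^\lambda}R$ and $B_y=M_y\otimes_{R^\lambda}R$, we see that it is also
\[
\Hom_{R^\lambda}(R,R^\lambda)\otimes_{R^\lambda}Z\otimes_{R^\lambda}R\ \cong\ R\otimes_{R^\lambda}Z\otimes_{R^\lambda}R\,(2N(\lambda)).
\]
In particular $Z$ is a summand of the restriction of a Soergel bimodule, so $Z\in\cS(\lambda,\lambda)$. By (S2), the multiplicity of $R^\lambda(-j)$ in $Z$ equals that of $B_{w_\lambda}(N(\lambda)-j)$ in $B_{x^{-1}}B_y$. The formula now follows from \eqref{eq:mult} and the symmetry of $h_{x^{-1},y,w_\lambda}$.

For general $\nu$ we have $Z(M_x,M_y)\cong Z(M^\nu_x,R\otimes_{R^\nu}M^\nu_y)$. This is a direct sum of shifts of $Z(M^\nu_x,M^\nu_y)$ with graded multiplicity $\pi_\nu$, which gives the claim.
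\end{proof}

Both $x$ and $y$ in Lemma~\ref{lem:hom} are $\le_Lw_\lambda$. So $h_{x^{-1},y,w_\lambda}$ vanishes unless $x,y\in\cL_\lambda$, and $M_x^\nu$ is zero in $\cC_\nu$ unless $x\in\cL^\nu_\lambda$. We set
\[
P_\nu:=\bigoplus_{x\in\cL^\nu_\lambda}M_x^\nu,\qquad A_\nu:=\End^\bullet_{\cC_\nu}(P_\nu),
\]
and we let $e_x\in A_\nu$ be the projection onto $M^\nu_x$. Every object of $\cC_\nu$ is a finite sum of shifts of summands of $P_\nu$. The \textbf{Cartan matrix} $C_\nu(z)$ has entries $\sum_jz^j\dim e_yA_\nu^je_x$, for $x,y\in\cL^\nu_\lambda$.

\begin{proposition}\label{prop:cartan}
The algebra $A_\nu$ lies in degrees $0\le j\le 2(N(\lambda)-N(\nu))$, and the $e_x$ form a basis of $A^0_\nu$. The matrix $C_\nu(z)$ has size $K_{\lambda\nu}$. Its determinant has constant term $1$ and degree $2K_{\lambda\nu}(N(\lambda)-N(\nu))$.
\end{proposition}

\begin{proof}
The size is given by Lemma~\ref{lem:traces}. By Lemma~\ref{lem:hom} and (C2), $C_\nu(z)$ is a matrix polynomial of degree at most $2(N(\lambda)-N(\nu))$. Its constant coefficient and its coefficient in that degree are both the identity matrix. All the claims follow.
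\end{proof}

\section{The trace matrices and proof of Theorem B}\label{sec:matrices}

Let $F\in\cS(\nu,\nu)$ and $k\in\Z$. For $f\in\Hom^{-k}_{\cC_\nu}(FP_\nu,P_\nu)$ and $b\in\Hom^{k}_{\cC_\nu}(P_\nu,FP_\nu)$, define
\begin{equation}\label{eq:pairing}
\langle f,b\rangle_F:=\sum_j z^j\,\Tr\big(A_\nu^j\to A_\nu^j,\ a\mapsto f\circ F(a)\circ b\big)\ \in\ \C[z].
\end{equation}
This expression is $\C$-bilinear in $f$ and $b$.

\begin{definition}
The \textbf{trace matrix} $\Gamma^\lambda_k(F)$ is the matrix of the pairing \eqref{eq:pairing} with respect to any finite spanning sets of the two spaces. Let $r_k(F)$ be its rank over $\C(z)$. Let $I$ be the ideal of $\C[z^{\pm1}]$ generated by its minors of size $r_k(F)$, with the convention that the empty minor is $1$. Put $\delta_k(F):=\dim_\C\C[z^{\pm1}]/I$.
\end{definition}

Thus $\delta_k(F)$ is the number of zeros in $\C^*$ of the greatest common divisor of these minors. Adjoining a row or column that is a $\C$-linear combination of the others does not change the ideals of minors. So $r_k(F)$ and $\delta_k(F)$ do not depend on the spanning sets. They are also unchanged when rows and columns are multiplied by powers of $z$.

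\begin{lemma}\label{lem:additive}
The functions $r_k$ and $\delta_k$ are additive under direct sums. Moreover, $r_k(F(1))=r_{k+1}(F)$ and $\delta_k(F(1))=\delta_{k+1}(F)$.
\end{lemma}

\begin{proof}
If $F=F_1\oplus F_2$, then $F(a)$ preserves both summands of $FP_\nu$, so the trace matrix is block diagonal. A non-zero minor of size $r_k(F_1)+r_k(F_2)$ is, up to sign, a product of minors of sizes $r_k(F_1)$ and $r_k(F_2)$ from the two blocks, and every such product occurs. So the ideals $I$ multiply. The statement about shifts is immediate from the definitions.
\end{proof}

The next lemma is the main point of this section.

\begin{lemma}\label{lem:rotation}
Let $X\in\cS(\nu,\mu)$ and $Y\in\cS(\mu,\nu)$. Then $r_k(XY)=r_k(YX)$ and $\delta_k(XY)=\delta_k(YX)$.
\end{lemma}

\begin{proof}
Consider homogeneous morphisms
\[
b\colon P_\nu\to XP_\mu,\qquad f\colon XP_\mu\to P_\nu,\qquad c\colon P_\mu\to YP_\nu,\qquad g\colon YP_\nu\to P_\mu
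\]
with $\deg b+\deg c=k$ and $\deg f+\deg g=-k$. The identity of $YP_\nu$ is a sum of homogeneous morphisms that factor through $P_\mu$. Hence the composites $X(c)\circ b$ span $\Hom^k_{\cC_\nu}(P_\nu,XYP_\nu)$, and the composites $f\circ X(g)$ span $\Hom^{-k}_{\cC_\nu}(XYP_\nu,P_\nu)$. In the same way the composites $Y(b)\circ c$ and $g\circ Y(f)$ span the two spaces attached to $YX$. Letting $b,c,f,g$ run through homogeneous bases, we may index the rows of both trace matrices by the pairs $(f,g)$ and their columns by the pairs $(b,c)$.

Define linear maps
\[
\alpha\colon A_\mu\to A_\nu,\quad a\mapsto f\circ X(a)\circ b,\qquad\qquad
\beta\colon A_\nu\to A_\mu,\quad a\mapsto g\circ Y(a)\circ c.
\]
Then $\beta$ is homogeneous of degree $t=\deg g+\deg c$, and $\alpha$ has degree $-t$. The endomorphism of $A_\nu$ that defines $\langle f\circ X(g),X(c)\circ b\rangle_{XY}$ is $\alpha\beta$. The endomorphism of $A_\mu$ that defines $\langle g\circ Y(f),Y(b)\circ c\rangle_{YX}$ is $\beta\alpha$. The trace of $\alpha\beta$ on $A_\nu^j$ equals the trace of $\beta\alpha$ on $A_\mu^{j+t}$. Therefore
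\[
\langle g\circ Y(f),\,Y(b)\circ c\rangle_{YX}=z^{\deg g}\,z^{\deg c}\,\langle f\circ X(g),\,X(c)\circ b\rangle_{XY}.
\]
So the two matrices differ only by multiplying rows and columns by powers of $z$.
\end{proof}

\begin{lemma}\label{lem:identity}
For the identity bimodule $R^\nu\in\cS(\nu,\nu)$ we have $r_k(R^\nu)=\delta_k(R^\nu)=0$ if $k\ne0$, and
\[
r_0(R^\nu)=K_{\lambda\nu},\qquad\delta_0(R^\nu)=2K_{\lambda\nu}\big(N(\lambda)-N(\nu)\big).
\]
\end{lemma}

\begin{proof}
Here $f\in A_\nu^{-k}$ and $b\in A_\nu^k$. One of these spaces is zero unless $k=0$. For $k=0$ we use the basis $\{e_x\}$ on both sides. The map $a\mapsto e_yae_x$ is the projection onto $e_yA_\nu e_x$, so the trace matrix is $C_\nu(z)$. Now apply Proposition~\ref{prop:cartan}.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $F\in\cS$ put $r(F)=\sum_kr_k(F)v^{-k}$ and $\delta(F)=\sum_k\delta_k(F)v^{-k}$. By (S1) and Lemma~\ref{lem:additive}, these extend to $\Z[v^{\pm1}]$-linear maps on $\cH$. By Lemma~\ref{lem:rotation} with $\nu=\mu=(1^n)$, both maps are traces.

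Write $B_{w_\nu}=XY$, where $X=R$ is viewed in $\cS((1^n),\nu)$ and $Y=R(N(\nu))$ is viewed in $\cS(\nu,(1^n))$. Then $YX$ is the $R^\nu$-bimodule $R(N(\nu))$, which is a sum of shifts of $R^\nu$ with graded multiplicity $[\nu]!$. Lemmas~\ref{lem:additive}--\ref{lem:identity} give
\[
r(C'_{w_\nu})=[\nu]!\,K_{\lambda\nu},\qquad \delta(C'_{w_\nu})=2\,[\nu]!\,K_{\lambda\nu}\big(N(\lambda)-N(\nu)\big).
\]
By Lemma~\ref{lem:traces} we conclude that
\[
r=\sum_\nu K_{\lambda\nu}\phi^\nu=\chi^\lambda,\qquad\delta=2\sum_\nu K_{\lambda\nu}\big(N(\lambda)-N(\nu)\big)\phi^\nu.
\]
Evaluate at $C'_w$, take the coefficient of $v^{-k}$, and use $\phi^\nu_{-k}(w)=\phi^\nu_k(w)$.
\end{proof}

\begin{example}
Let $n=3$, $\lambda=(2,1)$, $k=0$, and let $w$ be the identity. Then \eqref{eq:ch} equals $h_{111}$, and
\[
\Gamma^\lambda_0(B_w)=\begin{pmatrix}1+z^2&z\\ z&1+z^2\end{pmatrix}.
\]
The determinant $1+z^2+z^4$ has $4=2K_{21,111}(1-0)$ zeros, as \eqref{eq:B} predicts.
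\end{example}

\section{First part of proof of Theorem A: generation in low degrees}\label{sec:gen}

The aim of this section is Proposition~\ref{prop:gen}. It says that the multiplicity spaces of $B_wB_x$ are generated, as $x$ varies in a left cell, in degrees at most $-\af(w)$.

Let $E$ be the quotient of $\End^\bullet(\bigoplus_{y\in\Sy_n}B_y)$ by the ideal generated by right multiplication by polynomials of positive degree. It is a finite-dimensional, non-negatively graded algebra with semisimple part of degree zero. We regard a finite-dimensional graded $E$-module as an additive functor from $\cS$ to graded vector spaces that commutes with shifts. Up to shift, the simple modules are the functors $L_x$ of Section~\ref{subsec:soergel}. For a module $U$, let $\theta_wU$ be the functor $M\mapsto U(B_wM)$. By (S1), $\theta_w$ and $\theta_{w^{-1}}$ are biadjoint.

By the work of Soergel \cite{So1} and Stroppel \cite{St}, this module category is the graded principal block of category $\mathcal O$ for $\mathfrak{gl}_n$, and the $\theta_w$ are the self-dual graded lifts of the indecomposable projective functors. Mazorchuk \cite{Ma} proved that each module $\theta_wL_x$ is represented in the derived category by a \emph{linear} complex of tilting modules. This means that the term in homological degree $i$ is a sum of self-dual indecomposable tilting modules, all shifted by $i$. We need the following consequence.

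\begin{lemma}\label{lem:nonneg}
For all $u,w,x,y\in\Sy_n$, there is no non-zero homomorphism $\theta_wL_x\to\theta_uL_y$ of negative degree.
\end{lemma}

\begin{proof}
Tilting modules have no higher extensions between them, so such a homomorphism is represented by a chain map between the two linear complexes. Each component of the chain map is a map of negative degree between self-dual indecomposable tilting modules. The endomorphism algebra of the sum of these modules is non-negatively graded, so every component is zero.
\end{proof}

\begin{proposition}\label{prop:gen}
Let $w,x\in\Sy_n$.
\begin{enumerate}
\item The space $L_x(B_wB_x)$ is spanned by the classes of composites $(\id_{B_w}\otimes\,c)\circ b'$ of homogeneous maps $b'\colon B_x\to B_wB_y$ and $c\colon B_y\to B_x$, where $y\sim_Lx$ and $\deg b'\le-\af(w)$.
\item The space $L_x^*(B_wB_x)$ is spanned by the classes of composites $f'\circ(\id_{B_w}\otimes\,c')$ of homogeneous maps $c'\colon B_x\to B_y$ and $f'\colon B_wB_y\to B_x$, where $y\sim_Lx$ and $\deg f'\le-\af(w)$.
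\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) follows from part (1) by the duality in (S1). To prove (1), let $U=\theta_wL_x$, so that $U(B_y)=L_x(B_wB_y)$. The module $U$ is generated by homogeneous lifts of a basis of its top. So it suffices to show that if $U$ has a simple quotient $L_y$ placed in degree $i$, then $y\sim_Lx$ and $i\le-\af(w)$. Such a quotient is a non-zero homomorphism $U\to L_y$ of degree $-i$.

Since $U(B_y)\neq0$, a shift of $B_x$ is a summand of $B_wB_y$, and so $x\le_Ly$. By adjunction there is a non-zero homomorphism $L_x\to\theta_{w^{-1}}L_y$. Hence $L_y(B_{w^{-1}}B_x)\ne0$, and so $y\le_Lx$.

Now let $d$ be the Duflo involution in the left cell of $w$. By (C3) and the symmetry of $h_{w,d,w}$, the bimodule $B_w(-\af(w))$ is a summand of $B_wB_d$. Since $(\theta_dU)(M)=L_x(B_wB_dM)$, the module $U(-\af(w))$ is a summand of $\theta_dU$. We obtain a non-zero homomorphism $\theta_dU\to L_y$ of degree $-i-\af(w)$. The functor $\theta_d$ is self-adjoint because $d$ is an involution. So there is a non-zero homomorphism $\theta_wL_x\to\theta_dL_y$ of the same degree. Lemma~\ref{lem:nonneg} gives $-i-\af(w)\ge0$.
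\end{proof}

\section{Second part of proof of Theorem A: a minor of small degree}\label{sec:A}

In this section $\nu=(1^n)$ and $F=B_w$. We first transfer morphisms from $\cS$ to the cell category $\cC$. For $M,M'\in\cS((1^n),\lambda)$, the freeness of $R$ over $R^\lambda$ gives
\[
\Hom^\bullet(M\otimes_{R^\lambda}R,\,M'\otimes_{R^\lambda}R)=\Hom^\bullet(M,M')\otimes_{R^\lambda}R .
\]
Right multiples by elements of $R^\lambda$ of positive degree are negligible. So the rule $f\otimes p\mapsto p(0)f$ defines a functor to $\cC$ from the full subcategory of $\cS$ on the objects $M\otimes_{R^\lambda}R$. This functor preserves degrees, commutes with $F$, and sends $B_x$ to $M_x$. We denote a morphism and its image by the same letter. Morphisms between summands of $P$ and $FP$ are extended by zero.

We need two properties of the pairing \eqref{eq:pairing}.

\begin{lemma}\label{lem:constant}
Let $x,x'\in\cL_\lambda$, $b\in\Hom^k(B_x,B_wB_x)$ and $f\in\Hom^{-k}(B_wB_{x'},B_{x'})$. The constant term of $\langle f,b\rangle_F$ is the scalar $f\circ b\in\End^0(B_x)=\C$ if $x=x'$, and it is zero otherwise.
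\end{lemma}

\begin{proof}
The constant term is the trace of $a\mapsto f\circ F(a)\circ b$ on $A^0=\bigoplus_y\C e_y$. This map kills $e_y$ unless $y=x=x'$. In that case it multiplies $e_x$ by $f\circ b$.
\end{proof}

\begin{lemma}\label{lem:degree}
Suppose that $b=F(c)\circ b'$ and $f=f'\circ F(c')$, where $c,c'\in A$ are homogeneous. Then
\[
\deg_z\langle f,b\rangle_F\le 2N(\lambda)-\deg c-\deg c'.
\]
\end{lemma}

\begin{proof}
We have $f\circ F(a)\circ b=f'\circ F(c'ac)\circ b'$. By Proposition~\ref{prop:cartan}, the product $c'ac$ is zero when its degree exceeds $2N(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $k\ge0$ and $m=\max(k,\af(w))$. Then $\delta_k(B_w)\le2\,(N(\lambda)-m)\,\chi^\lambda_k(w)$.
\end{proposition}

\begin{proof}
Put $r=\chi^\lambda_k(w)$, which equals $r_k(B_w)$ by Theorem B. If $r=0$ then both sides vanish, so assume $r>0$. By \eqref{eq:perfect} and \eqref{eq:dim}, both of the spaces
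\[
\bigoplus_{x\in\cL_\lambda}L_x^*(B_wB_x)^{-k}\qquad\text{and}\qquad\bigoplus_{x\in\cL_\lambda}L_x(B_wB_x)^{k}
\]
have dimension $r$. We will choose morphisms $f_1,\dots,f_r$ and $b_1,\dots,b_r$, each attached to a single $x$, that represent bases of these spaces and satisfy
\begin{equation}\label{eq:entries}
\deg_z\langle f_i,b_j\rangle_F\le2N(\lambda)-2m\qquad\text{for all }i,j.
\end{equation}

\textbf{Case 1.} Suppose $m=k$. By (S3) we may take each $b_j$ of the form $F(\rho^k)\circ b_j'$. We choose the $f_i$ arbitrarily. Since $\rho^k$ has degree $2k$, Lemma~\ref{lem:degree} with $c'=1$ gives \eqref{eq:entries}.

\textbf{Case 2.} Suppose $m=\af(w)$. We select the bases from the spanning sets of Proposition~\ref{prop:gen}, so that $b_j=F(c_j)\circ b_j'$ and $f_i=f_i'\circ F(c_i')$. The intermediate indices $y$ lie in $\cL_\lambda$, so $c_j$ and $c'_i$ define elements of $A$. Since $\deg b_j=k$ and $\deg f_i=-k$, we have
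\[
\deg c_j\ge k+\af(w),\qquad\deg c'_i\ge-k+\af(w).
\]
Hence $\deg c_j+\deg c_i'\ge2\af(w)$, and Lemma~\ref{lem:degree} again gives \eqref{eq:entries}.

In either case put $D(z)=\det\big(\langle f_i,b_j\rangle_F\big)_{i,j}$. By Lemma~\ref{lem:constant} and the perfectness of \eqref{eq:perfect}, we have $D(0)\neq0$. By \eqref{eq:entries}, the degree of $D$ is at most $2r(N(\lambda)-m)$. After we complete the $f_i$ and the $b_j$ to spanning sets, $D$ becomes an $r\times r$ minor of $\Gamma^\lambda_k(B_w)$. It is therefore a non-zero multiple of the greatest common divisor of these minors, and so $\delta_k(B_w)\le\deg D$.
\end{proof}

\begin{proof}[Proof of Theorem A]
All three terms of \eqref{eq:A} are even functions of $k$, so we may assume $k\ge0$. By Theorem B,
\[
\sum_\nu K_{\lambda\nu}N(\nu)\phi^\nu_k(w)=N(\lambda)\chi^\lambda_k(w)-\tfrac12\,\delta_k(B_w).
\]
The upper bound in \eqref{eq:A} holds because $\delta_k(B_w)\ge0$. The lower bound is Proposition~\ref{prop:bound}. Finally, since $h_\nu=\sum_\lambda K_{\lambda\nu}s_\lambda$, the coefficient of $s_\lambda$ in $\mathsf M_1(w,k)$ is the middle term of \eqref{eq:A} minus the left term. It is therefore non-negative.
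\end{proof}

\section{Connection to Haiman's conjecture}\label{sec:haiman}

Fix $w$ and $k$, and let $m=\max(|k|,\af(w))$. The function $N$ is strictly increasing in the dominance order. The character $\phi^\nu$ equals $\chi^\nu$ plus a combination of the $\chi^\lambda$ with $\lambda\vartriangleleft\nu$. So (C1), (C2) and (C4) give
\begin{equation}\label{eq:support}
\phi^\nu_k(w)=0\quad\text{unless}\quad\nu\trianglerighteq\kappa(w)\ \text{ and }\ N(\nu)\ge m,
\end{equation}
and also
\begin{equation}\label{eq:bottom}
\phi^\nu_k(w)=\chi^\nu_k(w)\ge0\quad\text{if}\quad N(\nu)=m.
\end{equation}
This is why the moments \eqref{eq:moment} are centered at $m$.

\begin{proposition}\label{prop:moments}
We have $\phi^\nu_k(w)\ge0$ for all $\nu$ if and only if $\mathsf M_j(w,k)$ is Schur positive for all $j\geq0$.
\end{proposition}

\begin{proof}
The forward implication follows from \eqref{eq:support}. For the converse, by \eqref{eq:support} and \eqref{eq:bottom} we need only treat $\lambda$ with $N(\lambda)>m$. The coefficient of $s_\lambda$ in $\mathsf M_j(w,k)$, divided by $(N(\lambda)-m)^j$, is
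\[
\phi^\lambda_k(w)+\sum_{\nu\vartriangleleft\lambda}K_{\lambda\nu}\Big(\frac{N(\nu)-m}{N(\lambda)-m}\Big)^j\phi^\nu_k(w).
\]
By \eqref{eq:support}, every ratio that contributes lies in $[0,1)$. So this non-negative quantity tends to $\phi^\lambda_k(w)$ as $j\to\infty$.
\end{proof}

Haiman's theorem shows that the terms of $\sum_\nu\phi^\nu_k(w)h_\nu$ that are minimal in the dominance order have positive coefficients. Theorem A shows that this remains true after the terms with $N(\nu)=m$ are deleted.

\begin{corollary}\label{cor:signs}
Let $w\in\Sy_n$.
\begin{enumerate}
\item Let $k\in\Z$. If $\lambda$ is minimal among the partitions $\nu$ with $N(\nu)>m$ and $\phi^\nu_k(w)\neq0$, then $\phi_k^\lambda(w)>0$.
\item If $\lambda$ covers $\kappa(w)$ in the dominance order, then $\phi^\lambda(C'_w)$ has non-negative coefficients.
\end{enumerate}
\end{corollary}

\begin{proof}
In the situation of (1), the coefficient of $s_\lambda$ in $\mathsf M_1(w,k)$ is $(N(\lambda)-m)\phi^\lambda_k(w)$, and Theorem A applies. For (2), suppose that $\phi^\lambda_k(w)\ne0$. By \eqref{eq:support} and \eqref{eq:bottom} we may assume $N(\lambda)>m$. The only $\nu\vartriangleleft\lambda$ allowed by \eqref{eq:support} is $\kappa(w)$, and $N(\kappa(w))\le m$. So (1) applies.
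\end{proof}

\begin{example}
Suppose that some part $p$ occurs exactly $t\ge2$ times in $\kappa=\kappa(w)$. Let $\lambda$ be obtained by replacing two of these parts by $p+1$ and $p-1$. Then $\lambda$ covers $\kappa$ and $K_{\lambda\kappa}=t-1$. Corollary~\ref{cor:signs} says that
\[
\chi^\lambda(C'_w)-(t-1)\,\chi^\kappa(C'_w)
\]
has non-negative coefficients.
\end{example}

When $Y_w$ is a Hessenberg variety, Theorem A also follows from the positivity theorem of \cite{OA} together with \eqref{eq:support}. Its new content concerns the singular Lusztig varieties.

\end{document}
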